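\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Ord}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Asymptotics of optimal norms]{Exact asymptotics of optimal norms in Dirichlet-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cyclicity, Dirichlet space, optimal approximation, almost periodic sequences.}

\begin{abstract}
For $f$ in a Dirichlet-type space $D_\alpha$, let $d_n(f)$ be the minimum of $\|pf-1\|_\alpha$ over polynomials of degree at most $n$. For $\alpha<1$ and every zero-free $f$, we bound $\liminf n^{1-\alpha}d_n^2(f)$ from below by an explicit sum over the boundary singularities of $f$. This sum is finite and equals the limit if and only if the Taylor coefficients of $f'/f$ are Besicovitch almost periodic. Under a radial growth condition, which cannot be omitted, we also characterize the functions with $d_n^2(f)=O(n^{\alpha-1})$. In the Dirichlet space, we show that $d_n^2(f)\log n$ counts the distinct boundary zeros for a wide class of functions.
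\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cyclicity and optimal norms}
The \emph{Dirichlet-type space} $D_\alpha$ is the Hilbert space of analytic functions on the unit disk $\DD$ with
\[\|f\|_\alpha^2=\sum_{k=0}^\infty(k+1)^\alpha|\hat f(k)|^2<\infty .\]
The values $\alpha=-1,0,1$ give the Bergman space, the Hardy space $H^2$ and the Dirichlet space $D$. Write $\Pol_n$ for the polynomials of degree at most $n$, and put
\[d_n(f)=\dist_{D_\alpha}(1,f\cdot\Pol_n).\]
This is the \emph{optimal norm} of degree $n$, and the polynomial $p_n$ attaining it is the \emph{optimal approximant} to $1/f$. The function $f$ is cyclic exactly when $d_n(f)\to0$. The study of cyclic vectors in $D$ goes back to Brown and Shields \cite{BS}, whose conjectured description of them was recently disproved by Chen, Fang and Guo \cite{CFG}.

B\'en\'eteau, Condori, Liaw, Seco and Sola \cite{BCLSS} asked how fast $d_n(f)$ decays. Their main theorem concerns functions that are analytic on $\overline\DD$, have no zeros in $\DD$, and vanish somewhere on the circle $\TT$. It states that
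\begin{equation}\label{old}
d_n^2(f)\asymp n^{\alpha-1}\quad(\alpha<1),\qquad d_n^2(f)\asymp 1/\log n\quad(\alpha=1).
\end{equation}
They raised the case of $(1-z)^a$ with $a$ fractional, and asked whether \eqref{old} persists without analytic continuation. See also the survey \cite[Section 5]{BC}.

Fricain, Mashreghi and Seco \cite{FMS} extended \eqref{old} to more general weights, with an exact formula for $f=1-z$. For polynomials with simple zeros, and for $(z-1)^m$, B\'en\'eteau, Manolaki and Seco \cite{BMS} reduced the computation of $d_n$ to the inversion of a matrix of fixed size; this was developed further in \cite{AS}. More is known in $H^2$, where the problem is that of finite prediction for the weight $|f|^2$ (see \cite{BG}). There, the approximants for $(1-z)^a$ are explicit \cite{BKLSS}, and Ibragimov and Solev \cite{IS} obtained the order $1/n$ for weights with power-type zeros. For a smooth nonvanishing function times $\prod_{j=1}^N(1-\bar\zeta_jz)^{a_j}$, the sharper relation $nd_n^2\to\sum|a_j|^2$ follows from the Fisher--Hartwig asymptotics of Deift, Its and Krasovsky \cite{DIK}.

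\subsection{Plan of the paper}
We find the constant in \eqref{old} for every $\alpha\le1$. For $\alpha<1$ we also determine exactly which functions obey the resulting formula. From now on $f\in D_\alpha$ has no zeros in $\DD$, and
\[L=\log f,\qquad -\frac{zf'(z)}{f(z)}=\sum_{k=1}^\infty b_kz^k .\]

\begin{defn}
We say that $f$ has \emph{order} $a=a(\zeta)\in\CC$ at $\zeta\in\TT$ if $(z-\zeta)L'(z)\to a$ as $z\to\zeta$ nontangentially. The set of points at which $f$ has an order is denoted by $\Ord(f)$.
\end{defn}

\begin{defn}
The sequence $(b_k)$ is \emph{almost periodic}, in the sense of Besicovitch, if it is a limit of finite sums $\sum_jc_j\bar\zeta_j^{\,k}$, $\zeta_j\in\TT$, in the seminorm $\limsup_n\big(\frac1n\sum_{k\le n}|b_k|^2\big)^{1/2}$.
\end{defn}

For $\alpha<1$ put
\[\gamma=1-\alpha,\qquad K(a)=\frac1\gamma\left|\frac{\Gamma(a+\gamma)}{\Gamma(a)\Gamma(\gamma)}\right|^2,\qquad S(f)=\sum_{\zeta\in\Ord(f)}K(a(\zeta)).\]
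Our main result (Theorems \ref{main} and \ref{converse}) needs no further assumption on $f$. It says that
\begin{gather*}
\liminf_{n\to\infty}n^{\gamma}d_n^2(f)\ge S(f),\\
\lim_{n\to\infty}n^{\gamma}d_n^2(f)=S(f)<\infty\iff (b_k)\text{ is almost periodic.}
\end{gather*}

The almost periodic class contains every $f\in D_\alpha$ of the form
\[f(z)=\exp\Big(u(z)+\int_\TT\log(1-\bar\zeta z)\,d\nu(\zeta)\Big),\]
where $u\in D$ and $\nu$ is a finite complex measure. This follows from Wiener's theorem on Fourier coefficients of measures, and here $a(\zeta)=\nu(\{\zeta\})$. Thus complex exponents and dense sets of singularities are allowed. For the functions in \eqref{old}, with distinct boundary zeros of multiplicities $m_1,\dots,m_N$, we obtain
\begin{gather*}
\lim_{n\to\infty}n^{\gamma}d_n^2(f)=\frac1\gamma\sum_{j=1}^N\Big(\frac{\gamma(\gamma+1)\cdots(\gamma+m_j-1)}{(m_j-1)!}\Big)^2\qquad(\alpha<1),\\
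\lim_{n\to\infty}d_n^2(f)\log n=N\qquad(\alpha=1).
\end{gather*}
In the Bergman space, for instance, the constant is $\frac12\sum m_j^2(m_j+1)^2$.

In Section \ref{s-example} we solve the problem for $(1-z)^a$ and introduce a limiting problem in a half-plane. Section \ref{s-rate} proves the lower bound and the asymptotic formula. Rescaling polynomials to entire functions of exponential type is a familiar device in the theory of Christoffel functions (see \cite{Lub}), and we adapt it to our setting.

Section \ref{s-log} contains the converse. It also shows that, under a radial growth condition, $d_n^2(f)=O(n^{-\gamma})$ if and only if $\sum_{k\le n}|b_k|^2=O(n)$ (Theorem \ref{rate}). This equivalence fails without the growth condition (Proposition \ref{spikes}). Section \ref{s-dir} treats the Dirichlet space and ends with two open questions.

\section{An explicit example and a limiting problem}\label{s-example}

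In Sections \ref{s-example}--\ref{s-log} we assume $\alpha<1$. We allow any norm $\|h\|^2=\sum\omega_k|\hat h(k)|^2$ with $\omega_k>0$ and $\omega_k/k^\alpha\to1$, and we compute $d_n$ in that norm. Constants $C$, $c$, $M$ may change from line to line. By Cauchy--Schwarz,
\begin{equation}\label{growth}
|h(z)|\le C\|h\|(1-|z|)^{-\gamma/2}.
\end{equation}
In particular, every order of $f$ satisfies $\re a(\zeta)\ge-\gamma/2$.

Let $dA=dx\,dy/\pi$ and $d\mu=(1-|z|^2)^\gamma dA/\Gamma(\gamma+1)$, and put
\[I(h)=\int_\DD|h'|^2d\mu=\sum_{k\ge1}\frac{k\cdot k!}{\Gamma(k+\gamma+1)}|\hat h(k)|^2 .\]
These weights are also asymptotic to $k^\alpha$. Hence, if $I(h_n)=O(n^{-\gamma})$ and each fixed Taylor coefficient of $h_n$ is $o(n^{-\gamma/2})$, then
\begin{equation}\label{same}
\|h_n\|^2=I(h_n)+o(n^{-\gamma}).
\end{equation}

\subsection{The function $(1-z)^a$}
For one choice of weights, the classical Laguerre model of the space gives an exact answer. We write $(a)_k=a(a+1)\cdots(a+k-1)$.

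\begin{lem}\label{laguerre}
Let $\omega_k=k!/\Gamma(k+\gamma)$, $\re a>-\gamma/2$ and $f=(1-z)^a$. Then
\[d_n^2(f)=\frac{|\Gamma(a+\gamma)|^2}{\Gamma(\gamma)^2}\sum_{k>n}\frac{|(a)_k|^2}{k!\,\Gamma(k+\gamma+2\re a)},\]
and consequently $n^\gamma d_n^2(f)\to K(a)$.
\end{lem}

\begin{proof}
For $\re b,\re c>-\gamma/2$, Gauss's summation formula gives
\[\langle(1-z)^b,(1-z)^c\rangle=\frac{{}_2F_1(-b,-\bar c;\gamma;1)}{\Gamma(\gamma)}=\frac{\Gamma(\gamma+b+\bar c)}{\Gamma(\gamma+b)\Gamma(\gamma+\bar c)}.\]
So $(1-z)^b\mapsto t^b/\Gamma(\gamma+b)$ is an isometry into $L^2((0,\infty),t^{\gamma-1}e^{-t}dt)$. The space $f\cdot\Pol_n$ is spanned by the functions $(1-z)^{a+j}$, $0\le j\le n$. With $\lambda=\gamma-1+2\re a>-1$, it follows that
\[\Gamma(\gamma)^2d_n^2(f)=\min_{q\in\Pol_n}\int_0^\infty|t^{-a}-q(t)|^2t^\lambda e^{-t}dt .\]
The Laguerre polynomials $L_k^{(\lambda)}$ are an orthogonal basis for this weight, with squared norms $\Gamma(k+\lambda+1)/k!$. By Rodrigues' formula,
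\[\int_0^\infty t^{-a}L_k^{(\lambda)}(t)\,t^\lambda e^{-t}dt=\Gamma(\gamma+\bar a)\frac{(a)_k}{k!}.\]
Parseval's identity gives the formula. The $k$th term of the series is $(|\Gamma(a)|^{-2}+o(1))k^{-1-\gamma}$, which gives the limit.
\end{proof}

\subsection{A problem in the half-plane}
Let $\Pi=\{s=x+iy:x>0\}$. For $\Phi$ analytic in $\Pi$, put
\[E(\Phi)=\frac1{\Gamma(\gamma+1)}\int_\Pi|\Phi'(s)|^2(2x)^\gamma dA(s).\]
If $\zeta\in\TT$ and $\Phi(s)=h(\zeta(1-s/n))$, then
\begin{equation}\label{scale}
n^\gamma I(h)=\frac1{\Gamma(\gamma+1)}\int_{|s-n|<n}|\Phi'(s)|^2\Big(2x-\frac{|s|^2}n\Big)^\gamma dA(s).
\end{equation}

Let $\mathcal A(a)$ be the set of functions $\Phi(s)=1-s^aP(s)$ such that $E(\Phi)<\infty$, $\Phi(x)\to0$ as $x\to+\infty$, and $P$ is entire with
\begin{equation}\label{type}
|P(s)|\le C(1+|s|)^Me^{\max(0,-x)},\qquad s\in\CC,
\end{equation}
for some $C$ and $M$. Put $\kappa(a)=\inf\{E(\Phi):\Phi\in\mathcal A(a)\}$. Since $\mathcal A(a)$ is convex, there is at most one minimizer. We shall see that $\kappa=K$.

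\begin{lem}\label{smooth}
The infimum $\kappa(a)$ is unchanged if we also require that $|\Phi(s)|+|s\Phi'(s)|=o(|s|^{-\gamma/2})$ as $s\to\infty$ in $\Pi$.
\end{lem}

\begin{proof}
Let $\Phi\in\mathcal A(a)$. By the Paley--Wiener theorem for weighted Bergman spaces \cite{DGM}, applied to $\Phi'$,
\[\Phi(s)=\int_0^\infty H(t)e^{-st}dt,\qquad\int_0^\infty|H(t)|^2t^{1-\gamma}dt=E(\Phi).\]
Take $\chi\ge0$ in $C_c^\infty(1-\delta,1)$ with integral $1$, and put $\Psi(s)=\int\Phi(\lambda s)\chi(\lambda)d\lambda$. Then $\Psi\in\mathcal A(a)$ and $E(\Psi)\le(1-\delta)^{-\gamma}E(\Phi)$. The Laplace transform of $\chi$ and its derivative decay rapidly in $\Pi$, so for every $M$
\[|\Psi(s)|+|s\Psi'(s)|\le C_M\int_0^\infty|H(t)|(1+|s|t)^{-M}dt .\]
Take $M>\gamma/2$. By Cauchy--Schwarz, the range $t<t_0$ contributes at most $C|s|^{-\gamma/2}(\int_0^{t_0}|H|^2t^{1-\gamma}dt)^{1/2}$, and the range $t>t_0$ contributes $O(|s|^{-M})$. Now let $t_0\to0$.
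\end{proof}

\section{Asymptotics of the optimal norms}\label{s-rate}

Let $p_n$ be the optimal approximants, and put $h_n=1-p_nf$. We begin with the lower bound.

\begin{prop}\label{lower}
Let $\zeta_1,\dots,\zeta_N\in\Ord(f)$ be distinct. Every sequence of indices along which $n^\gamma d_n^2(f)$ is bounded has a subsequence along which each $h_n(\zeta_j(1-s/n))$ converges locally uniformly in $\Pi$ to some $\Phi_j\in\mathcal A(a(\zeta_j))$, and along which
\[\sum_jE(\Phi_j)\le\liminf n^\gamma d_n^2(f).\]
\end{prop}

\begin{proof}
By \eqref{growth}, $|h_n(z)|\le C(n(1-|z|))^{-\gamma/2}$. Montel's theorem gives limits $\Phi_j$ with $|\Phi_j(s)|\le Cx^{-\gamma/2}$. Let $h_n^J$ be $h_n$ with its terms of degree at most $J$ removed. For fixed $J$, this does not affect the limits. By \eqref{scale} and Fatou's lemma,
\begin{equation}\label{fatou}
\sum_jE(\Phi_j)\le\liminf n^\gamma I(h_n^J)\le(1+\eps_J)\liminf n^\gamma\|h_n^J\|^2,
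\end{equation}
where $\eps_J\to0$ as $J\to\infty$. This proves the inequality.

Now fix $j$ and drop it from the notation. By the definition of order, $f(\zeta(1-s/n))/f(\zeta(1-1/n))\to s^a$ locally uniformly in $\Pi$. Hence
\[P_n(s):=f(\zeta(1-1/n))\,p_n(\zeta(1-s/n))\longrightarrow P(s):=s^{-a}(1-\Phi(s))\]
in $\Pi$. Choose $A$ so that $|h_n|\le1/2$ for $|z|\le\rho_n:=1-A/n$. Then $p_n$ has no zeros in this disk. Comparing linear factors, we get
\[|p_n(z)|\le(|z|/\rho_n)^n\,|p_n(\rho_n^2/\bar z)|,\qquad|z|\ge\rho_n.\]
In the variable $s$, the reflection tends to $s\mapsto2A-\bar s$, and $(|z|/\rho_n)^n\to e^{A-x}$. So the $P_n$ are locally bounded in $\CC$. By Vitali's theorem $P$ is entire, and $|P(s)|\le e^{A-x}|P(2A-\bar s)|$ for $x<A$. Since $|P(s)|\le C|s|^{-\re a}$ for $x\ge A$, we obtain \eqref{type}.
\end{proof}

For the upper bound we need some notation. Let $M_q(u,r)$ be the $L^q$ mean of $u$ on the circle $|z|=r$, and put $r_n=e^{-1/n}$. The mean Lipschitz space $\Lambda$ consists of the analytic functions with
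\[\|u\|_\Lambda^2:=\sup_{r<1}\,(1-r)M_2(u',r)^2\asymp\sup_n\frac1n\sum_{k\le n}k^2|\hat u(k)|^2<\infty .\]
Such functions lie in the Bloch space: $(1-|z|)|u'(z)|\le C\|u\|_\Lambda$. If $(1-|z|)|L'(z)|\le B$, then integration along hyperbolic geodesics gives
\begin{equation}\label{tempered}
|f(z)|\le C(1+n|t|)^M|f(ze^{it})|,\qquad|z|\le r_n,
\end{equation}
with $C$ and $M$ depending only on $B$. We also use the following growth condition, where $\theta\ge0$:
\begin{equation}\tag{$G_\theta$}\label{G}
|f(\rho\xi)|\le C_0\Big(\frac{1-r}{1-\rho}\Big)^\theta|f(r\xi)|,\qquad0\le r\le\rho<1,\quad\xi\in\TT.
\end{equation}

Fix $\psi\in C_c^\infty(-1,1)$ with $\psi=1$ on $[-\frac12,\frac12]$. In place of the Riesz means of \cite{BCLSS}, we use the smooth means $\sigma_nF=\sum_k\psi(k/n)\hat F(k)z^k$.

\begin{lem}\label{means}
Suppose that $(1-|z|)|L'(z)|\le B$ and that \eqref{G} holds with $\theta<\gamma/2$. Put $g=1-f\sigma_n(1/f)$ and $w(r)=\max(1,(n(1-r))^{-\theta})$. Then $g$ vanishes at $0$ to order at least $n/2$, and
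\begin{gather*}
|g(z)|\le Cw(|z|),\qquad M_2(g',r)\le Cw(r)M_2(L',r),\\
I(g)\le C\|L\|_\Lambda^2\,n^{-\gamma},
\end{gather*}
with $C=C(B,C_0,\theta,\gamma)$. If $f$ has order $0$ at $\zeta$, then $g(\zeta(1-s/n))\to0$ locally uniformly in $\Pi$ as $n\to\infty$.
\end{lem}

\begin{proof}
The order of vanishing is clear. Put
\[k_n(t)=\frac1{2\pi}\sum_{j\in\ZZ}\psi(j/n)e^{j/n}e^{-ijt}.\]
This kernel has integral $1$, and $|k_n(t)|\le C_Mn(1+n|t|)^{-M}$ on $[-\pi,\pi]$ for every $M$. With $Q(z,t)=f(z)/f(r_nze^{it})$, we have
\begin{align*}
g(z)&=\int_{-\pi}^\pi(1-Q(z,t))k_n(t)\,dt,\\
g'(z)&=-\int_{-\pi}^\pi Q(z,t)\big(L'(z)-r_ne^{it}L'(r_nze^{it})\big)k_n(t)\,dt .
\end{align*}
By \eqref{G} and \eqref{tempered}, $|Q(z,t)|\le Cw(|z|)(1+n|t|)^M$ for a fixed $M$. The first two bounds follow, the second by Minkowski's inequality. The last assertion follows by dominated convergence, after substituting $t/n$ for $t$.

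Finally, $I(g)\le C\int_0^1M_2(g',r)^2(1-r)^\gamma dr$. For $r\ge r_n$ use the second bound and $2\theta<\gamma$. For $r\le r_n$ use $M_2(g',r)\le(r/r_n)^{n/2-1}M_2(g',r_n)$.
\end{proof}

Suppose now that $(b_k)$ is almost periodic. The sequences $(\bar\zeta^k)_k$ are orthonormal for the mean, so the usual Hilbert space argument gives three facts. The limit $a(\zeta)=\lim\frac1n\sum_{k\le n}b_k\zeta^k$ exists for every $\zeta\in\TT$. We have $\sum|a(\zeta)|^2<\infty$. And $(b_k)$ is approximated by finite sums $\sum a(\zeta_j)\bar\zeta_j^{\,k}$. Summation by parts shows that $a(\zeta)$ is the order of $f$ at $\zeta$.

Consequently, for every $\eta>0$ we can write
\begin{equation}\label{split}
L=\sum_{j=1}^Na_j\log(1-\bar\zeta_jz)+v+u,
\end{equation}
where $a_j=a(\zeta_j)$, $v$ is a polynomial and $\|u\|_\Lambda\le\eta$. The function $e^u$ has order $0$ at each $\zeta_j$.

\begin{prop}\label{upper}
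If $(b_k)$ is almost periodic and $\re a(\zeta)>-\gamma/2$ for all $\zeta$, then $\limsup n^\gamma d_n^2(f)\le\sum_\zeta\kappa(a(\zeta))$.
\end{prop}

\begin{proof}
We may assume that the sum, call it $\Sigma$, is finite. Put $\theta_1=\sup_\zeta\max(0,-\re a(\zeta))$, so that $\theta_1<\gamma/2$. Fix $\theta_0>0$ with $\theta_0+\theta_1<\gamma/2$.

Let $\eps>0$. Take \eqref{split} with $\eta$ so small that $(1-|z|)|u'(z)|\le\theta_0$. Then Lemma \ref{means} applies to $e^u$ with $B=\theta=\theta_0$ and $C_0=1$. Choose $\Phi_j=1-s^{a_j}P_j$ as in Lemma \ref{smooth}, with $\sum E(\Phi_j)\le\Sigma+\eps$. Define
\begin{gather*}
q=\sigma_{[\eps n]}(e^{-u}),\qquad g_0=1-qe^u,\qquad g_j(z)=\Phi_j(n(1-\bar\zeta_jz))\quad(j\ge1),\\
F(z)=e^{-v(z)}\prod_{j=1}^Nn^{a_j}P_j(n(1-\bar\zeta_jz)),\qquad G=1-qFf=1-\prod_{j=0}^N(1-g_j).
\end{gather*}

First we replace the entire function $F$ by a polynomial. Take $\delta\in(0,\eps)$ so small that, on $|z|=1+\delta$, at most one $j$ satisfies $\re(\bar\zeta_jz)>1$. By \eqref{type}, $|F|\le Cn^Me^{n\delta}$ on this circle. Since $(1+\delta)\log(1+\delta)>\delta$, Cauchy's estimates give
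\[\sum_{k>(1+\delta)n}k|\hat F(k)|=O(e^{-cn}).\]
This sum controls the multiplier norm of the tail of $F$, and $\|qf\|=O(n^M)$. Therefore
\begin{equation}\label{trunc}
d_{[(1+2\eps)n]}(f)\le\|G\|+O(e^{-cn}).
\end{equation}

Next, write $G'=\sum_{j=0}^Ng_j'(1+\pi_j)$, where $\pi_j=\prod_{i\ne j}(1-g_i)-1$. We claim that
\begin{equation}\label{cross}
n^\gamma\int_\DD|g_j'\pi_j|^2d\mu\to0,\qquad0\le j\le N.
\end{equation}
Put $\tau=n(1-|z|)$. We have $|g_0|\le C\max(1,\tau^{-\theta_0})$. For $i\ge1$, the function $g_i$ has three properties:
\begin{itemize}
\item $|g_i|\le C\max(1,\tau^{-\theta_1})$;
\item $g_i$ is uniformly small where $n|z-\zeta_i|$ is large;
\item $g_i$ and $g_i'$ are $o(n^{-\gamma/2})$ outside any fixed neighborhood of $\zeta_i$.
\end{itemize}

Let $j=0$. Then $|\pi_0|\le C\max(1,\tau^{-\theta_1})$. By Lemma \ref{means}, the region $\tau\le\tau_0<1$ contributes $O(\tau_0^{\gamma-2\theta_0-2\theta_1})$ to \eqref{cross}. The region where $n|z-\zeta_i|\ge R$ for all $i$ contributes little for large $R$, because $\pi_0$ is small there and $n^\gamma I(g_0)$ is bounded. The remaining region has $\mu$-measure $O(n^{-2-\gamma})$. On it $\pi_0$ is bounded, and $g_0'=o(n)$ by the last part of Lemma \ref{means}.

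Let $j\ge1$. Outside a small disk about $\zeta_j$ we have $g_j'=o(n^{-\gamma/2})$, and $\int_\DD|\pi_j|^2d\mu=O(1)$. Inside the disk, $|\pi_j|\le C\max(1,\tau^{-\theta_0})$, and $\pi_j\to0$ pointwise in the variable $s=n(1-\bar\zeta_jz)$. In that variable, the integrand is at most $C|\Phi_j'|^2\max(x^\gamma,x^{\gamma-2\theta_0})$. This is integrable on $\Pi$, because $E(\Phi_j)<\infty$ and $|s\Phi_j'(s)|\le C\max(1,|s|^{-\theta_1})$. Dominated convergence completes the proof of \eqref{cross}.

For $j\ge1$, \eqref{scale} gives $n^\gamma I(g_j)\to E(\Phi_j)$, and these energies concentrate at distinct points. Also $\limsup n^\gamma I(g_0)\le C\eta^2\eps^{-\gamma}$, with $C=C(\theta_0,\gamma)$. Finally, $G=o(n^{-\gamma/2})$ on $|z|\le1/2$, so \eqref{same} applies. From \eqref{trunc} and \eqref{cross} we obtain
\[\limsup n^\gamma d_n^2(f)\le(1+2\eps)^\gamma\big((\Sigma+\eps)^{1/2}+C\eta\eps^{-\gamma/2}\big)^2.\]
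Let $\eta\to0$ and then $\eps\to0$.
\end{proof}

\begin{thm}\label{main}
Let $\alpha<1$ and let $f\in D_\alpha$ have no zeros in $\DD$. Then
\[\liminf_{n\to\infty}n^{1-\alpha}d_n^2(f)\ge S(f).\]
If $(b_k)$ is almost periodic, then $S(f)<\infty$ and $n^{1-\alpha}d_n^2(f)\to S(f)$.
\end{thm}

\begin{proof}
Apply Propositions \ref{lower} and \ref{upper} to the example in Lemma \ref{laguerre}. Since $\kappa(0)=0$, they give $\kappa(a)=K(a)$ for $\re a>-\gamma/2$.

If $\re a=-\gamma/2$, then $E(1-s^aP)<\infty$ forces $P(0)=0$, so $\mathcal A(a)=\mathcal A(a+1)$. Also $K(a)=K(a+1)$, because $|a+\gamma|=|a|$. Thus $\kappa(a)=K(a)$ in this case too, and Proposition \ref{lower} gives the lower bound.

Let $(b_k)$ be almost periodic. Then $S(f)<\infty$, since $K(a)=O(|a|^2)$ near $0$. Only finitely many $\zeta$ have $\re a(\zeta)=-\gamma/2$. Multiplying $f$ by $1-\bar\zeta z$ for each of them leaves $S(f)$ unchanged, and $d_{n+1}(f)\le d_n((1-\bar\zeta z)f)$. So Proposition \ref{upper} gives the upper bound.
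\end{proof}

\section{Conditions on the logarithm}\label{s-log}

We now deduce properties of $L$ from the decay of $d_n(f)$, in the spirit of Bernstein's inverse theorem. Put $Y_n=h_n'-L'h_n$. Differentiating $p_nf=1-h_n$ gives
\begin{equation}\label{identity}
p_n'f=-L'-Y_n.
\end{equation}
For $\xi\in\TT$, let
\[\mathcal M_nY(\xi)=\int_{-\pi}^\pi|Y(r_n\xi e^{it})|\,\frac{n\,dt}{2(1+n|t|)^2}.\]
The kernel here has integral at most $1$.

\begin{lem}\label{control}
Suppose that $d_n^2(f)=O(n^{-\gamma})$ and that $L$ is a Bloch function. There is a constant $C_1$ such that, for all integers $n\ge1$ and $T\ge2$,
\begin{equation}\label{contract}
|L'(r_{Tn}\xi)|\le|Y_n(r_{Tn}\xi)|+C_1\frac{|f(r_{Tn}\xi)|}{|f(r_n\xi)|}\big(\mathcal M_nL'+\mathcal M_nY_n\big)(\xi).
\end{equation}
Suppose also that, for some fixed $T$, the quotient in \eqref{contract} is at most $\sqrt T/(2C_1)$ outside a set of $\xi$ of measure $O(1/n)$. Then $L\in\Lambda$.
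\end{lem}

\begin{proof}
We have $p_n'(r_{Tn}\xi)=\int p_n'(r_n\xi e^{it})k(t)\,dt$, where
\[k(t)=\frac1{2\pi}\sum_{j\in\ZZ}\psi\Big(\frac j{2n}\Big)e^{(1-1/T)j/n}e^{-ijt}.\]
Here $|k(t)|\le C_Mn(1+n|t|)^{-M}$ uniformly in $T$. Multiply by $f(r_{Tn}\xi)$ and use \eqref{tempered}. Then apply \eqref{identity} on both circles. This gives \eqref{contract}.

Put $X_m=m^{-1/2}M_2(L',r_m)$ and $\beta=\max(\alpha,0)<1$. We claim that, for $m\in\{n,Tn\}$,
\begin{equation}\label{Y}
M_2(Y_n,r_m)\le C_Tm^{1/2}(1+X_m^\beta).
\end{equation}
Indeed, $M_2(h_n',r_m)\le Cm^{1-\alpha/2}\|h_n\|\le C_Tm^{1/2}$. If $\alpha\le0$, then $M_2(h_n,r_m)\le C_Tm^{-1/2}$, while $|L'|\le Cm$ on this circle. If $0<\alpha<1$, the Sobolev embedding $D_\alpha\subset H^{2/\gamma}$ and H\"older's inequality give
\[M_2(L'h_n,r_m)\le CM_{2/\alpha}(L',r_m)\|h_n\|\le C(m^{1/2}X_m)^\alpha m^\gamma n^{-\gamma/2}.\]
This proves \eqref{Y}.

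Take $L^2$ norms in \eqref{contract}, using the Bloch estimate on the exceptional set. We get
\[X_{Tn}\le\tfrac12X_n+C_T(1+X_n^\beta+X_{Tn}^\beta).\]
Since $\beta<1$, it follows that $X_{Tn}\le\frac34X_n+C_T'$. So $X_n$ is bounded along the powers of $T$. Integral means increase with the radius, and hence $L\in\Lambda$.
\end{proof}

\subsection{Functions with the rate $n^{\alpha-1}$}
Every function in \eqref{old} satisfies \eqref{G} with $\theta=0$, so the next theorem contains the upper bound there for $\alpha<1$.

\begin{thm}\label{rate}
Let $\alpha<1$, and let $f\in D_\alpha$ be zero-free and satisfy \eqref{G} for some $\theta<\frac12\min(1,1-\alpha)$. Then $d_n^2(f)=O(n^{\alpha-1})$ if and only if $\log f\in\Lambda$, that is, $\sum_{k\le n}|b_k|^2=O(n)$.
\end{thm}

\begin{proof}
Sufficiency is contained in Lemma \ref{means}. For necessity, the quotient in \eqref{contract} is at most $CT^\theta$, and $\theta<1/2$. By Lemma \ref{control}, it is enough to show that $L$ is a Bloch function.

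Let $\rho_n=1-A/n$ be as in the proof of Proposition \ref{lower}. Since $\re\frac z{z-w}\le\frac12$ for $|z|<|w|$, we have $\re(zp_n'/p_n)\le n/2$ for $|z|\le\rho_n$. In that disk, therefore, $|p_n(z)|\le2|p_n(r_nz)|$, and so $|f(r_nz)|\le6|f(z)|$. Condition \eqref{G} gives the reverse inequality with another constant.

Thus $L(z)-L(r_nz)$ has uniformly bounded real part for $|z|\le\rho_n$, and its derivative is $O(n)$ for $|z|\le\rho_n-1/n$. Take $n=\lceil(A+1)/(1-r)\rceil$. Then $m(r)=\max_{|z|=r}|zL'(z)|$ satisfies
\[m(r)\le m\big(r-c(1-r)\big)+C/(1-r)\]
for $r$ near $1$. Iteration gives $m(r)=O(1/(1-r))$.
\end{proof}

If $|b_k|\le\theta$ for all $k$, then $L\in\Lambda$ and \eqref{G} holds. So the following result shows that the threshold $\gamma/2$ in the sufficiency part is sharp.

\begin{prop}\label{spikes}
Let $\theta>\gamma/2$ and let $\eps_n$ be positive numbers tending to $0$. There is a zero-free $f\in D_\alpha$ with $|b_k|\le\theta$ for all $k$ and $\limsup d_n^2(f)/\eps_n=\infty$.
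\end{prop}

\begin{proof}
For $0<\delta'<\delta$, let $\phi(z)=\big((1+\delta-z)/(1+\delta'-z)\big)^\theta$. Since $(1-z)^{-\theta}\notin D_\alpha$, we can choose $\delta'=\delta'(\delta)$ so that $\|\phi-1\|^2$ has any prescribed value $t>0$.

As $\delta\to0$, the functions $\phi-1$ and $\phi'$ tend to $0$ uniformly away from $z=1$. In particular $\phi-1\to0$ weakly. Let $g$ be analytic on $\overline\DD$. Then $\|(g-g(1))(\phi-1)\|\to0$, by the formula for $I$ and the compactness of $D_\alpha\subset D_{\alpha-2}$. Hence
\[\|g\phi-g\|^2\to t|g(1)|^2,\qquad\|g\phi-1\|^2\to\|g-1\|^2+t|g(1)|^2 .\]

Let $f_0$ be analytic and zero-free on $\overline\DD$, and fix $n$ and $c\in(0,1)$. Multiply $f_0$ successively by factors $\phi(\bar\zeta z)$, one for each root of $\zeta^{n+1}=1$, with $t=c/((n+1)|f_0(\zeta)|^2)$. Take each $\delta$ much smaller than all the earlier parameters, and call the product $f_1$. Then $\|f_1-f_0\|^2\le2c$. Moreover, the quadratic function $p\mapsto\|pf_1-1\|^2$ on $\Pol_n$ has coefficients as close as we like to those of
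\[\|pf_0-1\|^2+\frac c{n+1}\sum_\zeta|p(\zeta)|^2\ \ge\ \omega_0|p(0)f_0(0)-1|^2+c|p(0)|^2 .\]
So $d_n^2(f_1)\ge c'c$, where $c'>0$ is uniform as long as $f_0(0)$ stays bounded.

Start from $f_0=1$ and repeat this step. At stage $j$, first choose $c_j$ very small, and then choose $n_j$ with $\eps_{n_j}<c_j/j$. Each $d_n$ is continuous on $D_\alpha\setminus\{0\}$. So if the $c_j$ decrease fast enough, the products converge in $D_\alpha$ to a zero-free $f$ with $d_{n_j}^2(f)\ge c'c_j/2$ for all $j$. The intervals $[\delta',\delta]$ used are disjoint, whence
\[|b_k|\le\theta\sum\big((1+\delta')^{-k}-(1+\delta)^{-k}\big)\le\theta.\qedhere\]
\end{proof}

\subsection{The case of equality}
The converse of Theorem \ref{main} holds without any growth condition.

\begin{thm}\label{converse}
Let $\alpha<1$ and let $f\in D_\alpha$ have no zeros in $\DD$. If $n^{1-\alpha}d_n^2(f)\to S(f)<\infty$, then $(b_k)$ is almost periodic.
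\end{thm}

\begin{proof}
\emph{Step 1: the error concentrates at points of $\Ord(f)$.}
By Proposition \ref{lower} and the hypothesis, every limit of $h_n(\zeta(1-s/n))$, $\zeta\in\Ord(f)$, has energy exactly $K(a(\zeta))$. Since the minimizer is unique, the whole sequence converges, say to $\Phi_\zeta$. Letting $J\to\infty$ in \eqref{fatou} shows that each fixed coefficient of $h_n$ is $o(n^{-\gamma/2})$. So $n^\gamma I(h_n)\to S(f)=\sum E(\Phi_\zeta)$, by \eqref{same}. Hence, for every $\eps>0$, there are a finite set $Z\subset\Ord(f)$ and $R>0$ such that, for large $n$,
\begin{equation}\label{conc}
n^\gamma\int_{\dist(z,Z)>R/n}|h_n'|^2d\mu\le\eps .
\end{equation}

Given $\eps,\delta>0$, we can also choose $Z$ and $R$ so that, for large $n$,
\begin{equation}\label{small}
|h_n(z)|\le\eps\quad\text{if }1-|z|\ge\delta/n\text{ and }\dist(z,Z)>R/n .
\end{equation}
Indeed, by \eqref{growth} we have $|h_n|\le\eps/2$ for $1-|z|\ge A/n$, if $A$ is large. From that circle, integrate $h_n'$ along the radius. Bound it by subharmonicity and by \eqref{conc}, applied with a sufficiently small $\eps$.

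\emph{Step 2: a differential inequality.}
For $z=e^{-x}\xi$ with $x>0$ and $\xi\in\TT$, put
\[V(z)=x\re(zL'(z))=-x\,\partial_x\log|f(e^{-x}\xi)|,\qquad\dot V=x\,\partial_xV .\]
Call a sequence with $|z|\to1$ \emph{free} if $|z-\zeta|/(1-|z|)\to\infty$ along it for every $\zeta\in\Ord(f)$. We claim that, along any free sequence,
\begin{equation}\label{riccati}
V\ge-o(1),\qquad\dot V\ge\tfrac12\dist(V,\ZZ)-o(1)(1+|V|).
\end{equation}

Fix $\delta\in(0,\frac12)$ and let $m=[\delta/x]$. By \eqref{small}, $h_m\to0$ uniformly on the disk of radius $(1-|z|)/2$ about $z$. So replacing $f$ by $1/p_m$ changes $V(z)$ and $\dot V(z)$ by $o(1)$.

Consider the zeros $w$ of $p_m$ with $|w|<e^{-\delta x}$. At each of them $h_m(w)=1$. By \eqref{small}, they lie within $R/m$ of a fixed finite set $Z\subset\Ord(f)$, and after rescaling they lie in a fixed compact subset of $\Pi$. Since $\Phi_\zeta\not\equiv1$, Hurwitz's theorem shows that their number is bounded. As the sequence is free, they contribute $o(1)$ to $V$ and $\dot V$.

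Each remaining zero has the form $w=\xi e^{-s}$ with $\re s\le\delta x$, and
\[\partial_x\log|e^{-x}\xi-w|=\re\frac1{e^{x-s}-1}=-\frac12+\sum_{k\in\ZZ}\re\frac1{x-s-2\pi ik}.\]
There are at most $\delta/x$ such zeros. Consequently
\[V=\sum_jv_j+O(\delta)+o(1),\qquad\dot V=\sum_j\dot v_j+O(\delta)+o(1),\]
where $v_j=x\re\frac1{x-s_j}$ with $\re s_j\le\delta x$. Thus $0<v_j\le1+2\delta$, and
\[\dot v_j=v_j-2v_j^2+\frac{x^2}{|x-s_j|^2}\ge v_j-v_j^2\ge\tfrac12\dist(v_j,\ZZ)-3\delta v_j .\]
Sum over $j$, use the subadditivity of $\dist(\cdot,\ZZ)$, and let $\delta\to0$. This proves \eqref{riccati}.

Suppose that $V$ rises through a level $\lambda$ as we move outward along a radius. At the first crossing, $V=\lambda$ and $\dot V\le0$. So \eqref{riccati} has the following consequence:
\begin{equation}\label{nocross}
\text{upward crossings of a level }\lambda\notin\ZZ\text{ cannot form a free sequence.}
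\end{equation}

\emph{Step 3: $f$ has an order at every point.}
Suppose that $\xi\notin\Ord(f)$. Then every sequence tending to $\xi$ is free. Along the radius ending at $\xi$, we have $\liminf V\le\gamma/2$ by \eqref{growth}. By \eqref{riccati} and \eqref{nocross}, $V$ has a finite limit $\ell\ge0$ along this radius.

Put $H(s)=zL'(z)$ with $z=\xi e^{-s}$, and consider the harmonic functions $\re\,tH(ts)$ on $\Pi$ as $t\to0$. They are bounded below by $-o(1)$ on compact sets, and they tend to $\ell/x$ on the positive axis. By Harnack's inequality they form a normal family. Any limit $U$ is nonnegative and satisfies $xU(x)\equiv\ell$. By the Herglotz representation,
\[xU(x)=cx^2+\int\frac{x^2}{x^2+y^2}\,d\nu(y),\qquad c\ge0,\quad\nu\ge0,\]
and this is constant only if $c=0$ and $\nu$ is concentrated at $0$. So $U(s)=\re(\ell/s)$.

Taking derivatives, we find $s^2H'(s)\to-\ell$ as $s\to0$ nontangentially. Integration along rays gives $sH(s)\to\ell$. Thus $f$ has order $-\ell$ at $\xi$, a contradiction.

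\emph{Step 4: $L\in\Lambda$.}
Let $\xi\in\TT$. By Step 3, as $z\to\xi$ in any fixed Stolz angle,
\begin{equation}\label{stolz}
|V(z)|\le2|a(\xi)|\frac{1-|z|}{|z-\xi|}+o(1).
\end{equation}
Now let $z_k\to\xi$ with $|z_k-\xi|/(1-|z_k|)\to\infty$. Let $z_k'$ be the point on the same radius with $1-|z_k'|=|z_k-\xi|/R_k$. If $R_k\to\infty$ slowly enough, then $|z_k'|<|z_k|$, and $V(z_k')\to0$ by \eqref{stolz}. Any choice of points on the segments $[z_k',z_k]$ is a free sequence. So \eqref{riccati} and \eqref{nocross} give $V(z_k)\to0$.

By the compactness of $\TT$, there are a finite set $Z_1$ and $R_1>0$ such that $|V(z)|\le1/4$ whenever $|z|$ is near $1$ and $\dist(z,Z_1)\ge R_1(1-|z|)$. In the remaining Stolz angles, $V$ is bounded by \eqref{stolz}. Therefore $|\re zL'|\le C/(1-|z|)$. This gives $|(zL')'|\le C/(1-|z|)^2$, and so $L$ is a Bloch function.

For large $n$ and $\dist(\xi,Z_1)>(R_1+1)/n$, the quotient in \eqref{contract} is at most $T^{1/4}$. Fix $T$ with $T^{1/4}\ge2C_1$. Then Lemma \ref{control} gives $L\in\Lambda$.

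\emph{Step 5: conclusion.}
Let $n$ run through the powers of $T$. For functions $y_n$ on $\TT$ with $\|y_n\|_{L^2}=O(\sqrt n)$, put
\[\mathcal X(y_n)=\inf_{Z,R}\ \limsup_n\ n^{-1/2}\|y_n\|_{L^2(\{\xi:\,\dist(\xi,Z)>R/n\})},\]
where $Z\subset\TT$ is finite and $R>0$. This is a seminorm. Convolution with the kernel of $\mathcal M_n$ does not increase it, because that kernel has mass $O(1/R)$ outside $|t|\le R/n$.

For $m=n$ and $m=Tn$, subharmonicity and \eqref{conc} give $\mathcal X(h_n'(r_m\,\cdot))=0$. By \eqref{small} and $L\in\Lambda$, the same holds for $L'h_n$, and hence for $Y_n$. With $\mathcal X_0=\mathcal X(L'(r_n\,\cdot))$, inequality \eqref{contract} now gives $\sqrt T\,\mathcal X_0\le\frac12\sqrt T\,\mathcal X_0$. So $\mathcal X_0=0$.

Given $\eps>0$, choose $Z$ and $R$ for which the upper limit defining $\mathcal X_0$ is less than $\eps$. Put $u=L-\sum_{\zeta\in Z}a(\zeta)\log(1-\bar\zeta z)$. On the arcs $\dist(\xi,Z)\le R/n$ we have $u'(r_n\xi)=o(n)$, by the definition of order. Hence
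\[\limsup_nn^{-1/2}M_2(u',r_n)\le\eps+C(Z)R^{-1/2}.\]
We may let $R\to\infty$ with $Z$ fixed. Since integral means increase with the radius, the sequence $b_k-\sum_{\zeta\in Z}a(\zeta)\bar\zeta^k$ has Besicovitch seminorm at most $C_T\eps$.
\end{proof}

\section{The Dirichlet space}\label{s-dir}

We now take $\alpha=1$. Here a zero of positive order contributes the same amount whatever that order is. The logarithmic cutoff used below is modeled on the treatment of $1-z$ in \cite{BCLSS}.

\begin{thm}\label{dirichlet}
Let $f\in D$ have no zeros in $\DD$. Suppose that $f$ has orders $a_1,\dots,a_N$, with $\re a_j>0$, at distinct points $\zeta_1,\dots,\zeta_N\in\TT$. Then
\[\liminf_{n\to\infty}d_n^2(f)\log n\ge N.\]
If moreover $f=e^u\prod_j(1-\bar\zeta_jz)^{a_j}$ with $\sum_{k>n}k|\hat u(k)|^2=o(1/\log n)$, then $d_n^2(f)\log n\to N$.
\end{thm}

\begin{proof}
Suppose the lower bound fails. Then there is $\eps\in(0,1)$ such that, along a subsequence, $\|h_n\|_1^2\log n$ converges to a number less than $N(1-\eps)^2/(1+\eps)$. Put $\rho=1-n^{-1-\eps}$, and let $U_j$ be disks centered at the $\zeta_j$ with disjoint closures.

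If $z_j\in U_j$ and $|z_j|\le\rho$, then any combination of the reproducing kernels at $z_1,\dots,z_N$ with unimodular coefficients has squared norm at most $N(1+\eps)\log n+O(1)$. Test $h_n$ against these combinations. For large $n$, we find an index $j$ such that $|h_n|<1-\eps$ throughout $U_j\cap\{|z|\le\rho\}$.

So every zero $w$ of $p_n$ satisfies $|w|>\rho$ or $w\notin U_j$. In both cases $\re\frac z{z-w}\le C$ on the segment from $(1-1/n)\zeta_j$ to $\rho\zeta_j$. Hence $|p_n(\rho\zeta_j)|\le C|p_n((1-1/n)\zeta_j)|$. Since $\eps<|p_nf|<2$ on the segment, it follows that
\[|f(\rho\zeta_j)|/|f((1-1/n)\zeta_j)|\ge c>0 .\]
But this quotient equals $n^{-\eps\re a_j+o(1)}$, a contradiction.

For the upper bound, define
\[\Psi_j(s)=\Big(\frac s{1+s}\Big)^{a_j}\log(1+s),\qquad g_j(z)=\frac{\Psi_j(n(1-\bar\zeta_jz))}{\log(n+1)},\qquad G=\prod_{j=1}^Ng_j .\]
In $\Pi$ we have $|\Psi_j'(s)|\le C/(1+|s|)$, and $s\Psi_j'(s)\to1$ as $s\to\infty$. It follows that $\int_\DD|g_j'|^2dA\sim1/\log n$, and that $g_j'=O(1/\log n)$ away from $\zeta_j$. The $g_j$ are uniformly bounded, and
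\[|g_j(z)-1|\le C\big(1+\big|\log|z-\zeta_j|\big|\big)/\log n .\]
Since $\|h\|_1^2=\|h\|_{H^2}^2+\int_\DD|h'|^2dA$, we obtain
\begin{equation}\label{Gnorm}
\|G-1\|_1^2=(N+o(1))/\log n .
\end{equation}

Let $u_n$ be the $n$th Taylor polynomial of $u$, and put $w=u-u_n$. On $|z|\le1+1/(2n)$ we have $|u_n|\le C\sqrt{\log n}$. So $Ge^w/f$ is analytic and $O(n^M)$ in that disk. Its Taylor polynomial of degree $[n\log^2n]$ therefore approximates it within $O(1/n)$ in multiplier norm. As $\log(n\log^2n)\sim\log n$, in view of \eqref{Gnorm} it remains to show that $\|G(e^w-1)\|_1^2=o(1/\log n)$.

Put $n_i=n^{2^i}$ for $i\ge0$, and let
\[\eta^2=\sup_{m\ge n}\ \log m\sum_{k>m}k|\hat u(k)|^2,\]
so that $\eta\to0$ as $n\to\infty$. By Cauchy--Schwarz, $\sum_{n_i<k\le n_{i+1}}|\hat u(k)|\le\eta$ for every $i$. Divide $\DD$ into the disk $\Omega_1=\{1-|z|\ge1/n_2\}$ and the annuli $\Omega_i=\{1/n_{i+1}\le1-|z|<1/n_i\}$, $i\ge2$. On $\Omega_i$ we have $|w|\le\eta\sum_{l\ge0}|z|^{n_l}\le\eta(i+3)$. Moreover,
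\[\int_{\Omega_i}|w'|^2dA\le\frac{C2^{-i}\eta^2}{\log n},\qquad\int_{\Omega_i}|G'|^2dA\le\frac{C2^{-i}}{\log n}.\]
For $i=1$ these follow from the bounds on all of $\DD$. For $i\ge2$, the first integral is at most $\sum_{k>n}k|\hat u(k)|^2\min(1,2k/n_i)$, and we split this sum at $k=n_{i-1}$. The second follows from $|G'|\le Cn/\log n$.

Since $G$ is uniformly bounded and $w(0)=0$, we conclude that
\begin{align*}
\|G(e^w-1)\|_1^2&\le C\int_\DD\big(|w'|^2+|G'|^2|w|^2\big)e^{2|w|}dA\\
&\le\frac{C\eta^2}{\log n}\sum_{i\ge1}2^{-i}(i+3)^2e^{2\eta(i+3)}=o(1/\log n).\qedhere
\end{align*}
\end{proof}

Two questions are left open. First, Theorem \ref{dirichlet} gives only a sufficient condition for equality, and we do not have an analogue of Theorem \ref{converse} for $\alpha=1$. Second, we do not have a description of all functions with $d_n^2(f)=O(n^{\alpha-1})$ in the absence of \eqref{G}. By Proposition \ref{spikes}, the condition $\log f\in\Lambda$ is not such a description.

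\end{document}
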